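\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nb}{\bar{\mathbf n}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Sharp asymptotics for supercritical and critical mutant invasion\\ in a cycling resident community}
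\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How accurately can the fate of one mutant be predicted when the residents oscillate? We consider the birth-and-death process with carrying capacity $K$ and a stable resident cycle studied by Billiard, Mian, Smadi and T\'obi\'as. For a positive invasion fitness $f$, they found the probability of reaching the size $\eps K$ up to $O(\sqrt\eps)$, and the time needed up to $O(\eps\ln K)$. The case $f=0$ was left open. Under the same assumptions, we prove that for fixed $\eps$ the invasion probability is given by Kendall's formula up to $o(K^{-1/2})$. For $\mathcal C^2$ rates the error is $O(1/K)$, which is optimal. The entire invasion follows, within $K^{-1/2+\eta}$, a deterministic solution whose initial mutant density has an explicit law. This yields the law of the invasion time. It also shows that the phase at establishment is a wrapped Gumbel variable rotating with $\ln K$, so that the probability of a given ecological outcome need not converge. When $f=0$, the sign of an explicit constant decides whether the invasion probability is equivalent to $c/\sqrt K$ or exponentially small. In the first case we identify $c$ and describe the critical window. Finally, convergence to Kendall's formula holds for any resident attractor whose invariant measures all give the mutant a positive growth rate.
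\end{abstract}

\section{Introduction}

Predation, competition and mutualism can each make a community oscillate. A new type entering such a community meets favourable and unfavourable conditions in turn, and ecologists predict its fate from the time average $f$ of its growth rate \cite{MNG}. Three questions go beyond the sign of $f$. How likely is a single individual to succeed? When does its progeny become macroscopic? In which state does it then find the community?

For residents at equilibrium, the answers are well understood. Champagnat \cite{Cha} obtained the invasion probability and the leading order of the invasion time. Barbour, Hamza, Kaspi and Klebaner \cite{BHKK} showed that the process follows a deterministic solution with a random delay, up to a negative power of $K$ which depends on the model. The same effect is expressed as a random initial condition in \cite{BCJK}. Bansaye, Erny and M\'el\'eard \cite{BEM} proved that hitting times have Gumbel fluctuations. For zero fitness, Bansaye, Belmabrouk, Erny and Girel \cite{BBEG} recently found an invasion probability of order $K^{-1/2}$, for a single cooperative type without residents.

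Other works impose the fluctuations from outside. The basic tool is then Kendall's solution of the time-inhomogeneous linear birth-and-death process \cite{Ken}. Esser and Kraut \cite{EK} treat an individual-based model with periodic parameters, and Ripa and Dieckmann \cite{RD} derive approximate invasion probabilities in variable environments.

Oscillations produced by the residents themselves were treated by Billiard, Mian, Smadi and T\'obi\'as \cite{BMST}, whose Theorem 3.1 is our starting point. For $f<0$ it gives extinction before time $\ln\ln K$. For $f>0$ it gives the probability of reaching $\eps K$ with an error $O(\sqrt\eps)$, and locates the hitting time between $\ln K/(f+C\eps)$ and $\ln K/(f-C\eps)$. Neither error vanishes as $K\to\infty$. The accumulated drift of the phase is bounded only by $O(\eps\ln K)$, so the state of the community at establishment remains unknown. The case $f=0$ is excluded.

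The present paper removes these limitations without adding any assumption. The invasion probability is obtained by applying the generator to almost harmonic functions, which avoids following the phase. For the trajectory, we use that the feedback of a growing mutant is a geometric sum, and that the flow amplifies errors only subexponentially in the coordinates (residents, logarithm of the mutant density). At criticality the mutant lives through about $\sqrt K$ periods, and its feedback on the residents contributes to the leading constant. We compute this constant by averaging.

After presenting the model and the results, we work out three examples in Section~\ref{sec:ex}. The proofs are in Section~\ref{sec:proofs}.

\section{Model}

We use the model of \cite{BMST}. There are $D$ types, and the last one is the mutant. The vector $\mathbf N^K$ of population sizes jumps by $+\mathbf e_i$ at rate $N_i^Kb_i(\mathbf N^K/K)$ and by $-\mathbf e_i$ at rate $N^K_id_i(\mathbf N^K/K)$. The functions $b_i,d_i$ are non-negative and of class $\mathcal C^1$ on $\R_+^D$. The process is killed if it explodes. We write
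\[
Z^K=\mathbf N^K/K=(X^K,Y^K)\in\R_+^{D-1}\times\R_+,\qquad b=b_D,\quad d=d_D,\quad \rho=b-d .
\]
A function of $(x,y)$ written with the single argument $x$ is evaluated at $y=0$, and $\|\cdot\|$ is the sup norm. The large-population limit is
\begin{equation}\label{ode}
\dot x=F(x,y),\qquad \dot y=y\rho(x,y),\qquad\text{where } F_i=x_i(b_i-d_i),\ i<D .
\end{equation}
Its flow is denoted by $\Phi_t$. The residents alone have vector field $r(x)=F(x,0)$ and flow $\varphi_t$. We use two assumptions. The second is that of \cite{BMST}, and it implies the first.

\begin{itemize}
\item[(A)] The flow $\varphi$ has a compact, invariant, asymptotically stable set $\cA\subset(0,\infty)^{D-1}$.
\item[(C)] The set $\cA$ is a periodic orbit $\nb$ of period $T$, whose nontrivial Floquet multipliers have modulus less than $1$, and $d$ does not vanish identically on it.
\end{itemize}

Let $\cB$ be the basin of attraction of $\cA$, and fix a compact set $\cK\subset\cB$. Under $\P_x$ the process starts from $(x,1/K)$, with $x\in\cK\cap K^{-1}\Z^{D-1}$. \emph{All estimates are uniform in $x$.} Let $T_a^K$ be the hitting time of $\lfloor aK\rfloor$ by $N_D^K$. The invasion probability is
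\[
q^K_\eps(x):=\P_x(T^K_\eps<T_0^K).
\]
In the statements below, $\eps\in(0,\eps_0]$ is fixed and $K\to\infty$. The positive constants $\eps_0,c,C$ may depend on the rates and on $\cK$, but not on $K$, $x$ or $\eps$.

\section{Results}

We begin with the invasion probability. Let $f_-$ and $f_+$ be the minimum and the maximum of $\int\rho\dd\mu$ over the $\varphi$-invariant probability measures $\mu$ on $\cA$. Under (C) we write $\langle g\rangle=\frac1T\int_0^Tg(\nb(t))\dd t$, and then $f_-=f_+=f:=\langle\rho\rangle$. Set
\begin{equation}\label{defs}
R_x(t):=\int_0^t\rho(\varphi_ux)\dd u,\qquad\text{and, if } f_->0,\qquad s(x):=\Big(\int_0^\infty b(\varphi_tx)e^{-R_x(t)}\dd t\Big)^{-1}.
\end{equation}
By \cite{Ken}, $s(x)$ is the survival probability of the linear birth-and-death process with rates $b(\varphi_tx)$ and $d(\varphi_tx)$. At $x=\nb(\theta)$ it equals the quantity $1-p_D(\theta)$ of \cite{BMST}.

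\begin{theorem}\label{th:proba}
Assume {\rm(A)}.

$(i)$ If $f_+<0$, then for large $K$ we have $q_\eps^K(x)\le Ce^{-c\eps K}$ and $\P_x(T_0^K>t)\le C(e^{-ct}+e^{-c\eps K})$ for all $t\ge0$.

$(ii)$ If $f_->0$, then $q^K_\eps(x)-s(x)\to0$.

$(iii)$ If {\rm(C)} holds and $f>0$, then $q^K_\eps(x)=s(x)+o(K^{-1/2})$. If moreover the rates are of class $\mathcal C^2$, then $q^K_\eps(x)=s(x)+O(1/K)$.
\end{theorem}

The order $1/K$ is attained in Section~\ref{ex1}. Parts $(i)$ and $(ii)$ allow quasi-periodic and chaotic residents. Their hypotheses are the conditions on invariant measures familiar from permanence theory \cite{Sch}.

From now on we assume (C). The next result describes the whole path of the invasion. When $f>0$ we put $t_K:=\ln K/f$.

\begin{theorem}\label{th:path}
Assume {\rm(C)} and $f>0$. The process $Z^K$ can be constructed together with a random variable $W\ge0$ satisfying
\begin{equation}\label{lawW}
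\P(W>u)=s(x)e^{-s(x)u},\qquad u\ge0,
\end{equation}
so that the following holds for all $\eta,A>0$. With probability tending to $1$,
\[
\big\|Z^K(t)-\Phi_t(x,W/K)\big\|\le K^{-1/2+\eta}
\]
for all $t\le t_K+A$ such that $\Phi_\cdot(x,W/K)$ stays in $[0,A]^D$ during $[0,t]$.
\end{theorem}

The exponent $1/2$ cannot be increased, since $X^K(1)$ already has Gaussian fluctuations of order $K^{-1/2}$ \cite[Chapter 11]{EtK}. Together with Lemma~\ref{lem:lin} below, the theorem shows that with probability tending to $1$, $X^K(t)$ stays within $O(\eps)$ of $\varphi_tx$ until $T^K_\eps\wedge(t_K+A)$. The total drift of the phase is thus $O(\eps)$ rather than $O(\eps\ln K)$.

Let $h_\eps(x,t)$ be the smallest $h$ such that the last coordinate of $\Phi_\cdot(x,h)$ is at least $\eps$ at some time in $[0,t]$.

\begin{corollary}\label{cor:time}
Assume {\rm(C)} and $f>0$. Then
\[
\sup_{t\ge0}\Big|\P_x(T^K_\eps\le t)-s(x)\exp\big(-s(x)Kh_\eps(x,t)\big)\Big|\longrightarrow0,
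\]
and $h_\eps(x,t)=\eps\exp\big(-\max_{u\le t}R_x(u)+O(\eps)\big)$ uniformly in $t$. In particular, $T_\eps^K-t_K$ is tight conditionally on invasion.
\end{corollary}

This is a Gumbel law composed with a running maximum, because a level can be reached for the first time only while the mutant population sets new records.

To go further we need two functions on $\cB$, both constructed in Lemma~\ref{lem:cycle}. The first is the asymptotic phase $\Theta(x)\in\R/T\Z$, for which $\varphi_tx-\nb(\Theta(x)+t)\to0$. The second is the \emph{reproductive value} $w$, the unique positive $\mathcal C^1$ solution of
\begin{equation}\label{defw}
r\cdot\nabla w+\rho w=fw,\qquad w(\nb(0))=1 .
\end{equation}
When $f>0$, we shall see that for each $\theta\in\R/T\Z$ there is exactly one solution $U_\theta=(x_\theta,y_\theta)$ of \eqref{ode} such that
\begin{equation}\label{defU}
x_\theta(t)=\nb(\theta+t)+O(e^{ft}),\qquad y_\theta(t)=\frac{e^{ft}(1+O(e^{ft}))}{w(\nb(\theta+t))},\qquad t\to-\infty .
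\end{equation}
These are the routes by which the community can leave the cycle. On $\{W>0\}$, define
\[
t^*:=\frac1f\ln\frac K{w(x)W},\qquad \theta^*:=\Theta(x)+t^*\pmod T .
\]
By \eqref{lawW}, $\mathcal G:=-\ln(s(x)W)$ is a standard Gumbel variable given $W>0$, and
\[
\theta^*=\theta_K(x)+\mathcal G/f\pmod T,\qquad\text{where}\quad\theta_K(x):=\Theta(x)+\frac1f\ln\frac{Ks(x)}{w(x)} .
\]

\begin{corollary}\label{cor:phase}
Assume {\rm(C)} and $f>0$.

$(i)$ If all the $U_\theta$ are defined on $(-\infty,A]$, then given $W>0$,
\[
\sup_{|t|\le A}\|Z^K(t^*+t)-U_{\theta^*}(t)\|\longrightarrow0\quad\text{in probability.}
\]

$(ii)$ Suppose that all the $U_\theta$ are defined on $\R$. Let $\cA_0=\cA\times\{0\}$ and $\cA_1,\dots,\cA_k$ be compact sets with disjoint open neighbourhoods $O_0,\dots,O_k$. For $j\ge1$ let $I_j$ be the set of $\theta$ such that $U_\theta(t)$ converges to $\cA_j$ as $t\to\infty$, and suppose that $\bigcup_{j\geq1}I_j$ has full measure. Put $\Psi_j(\theta):=\P(\theta+\mathcal G/f\in I_j\bmod T)$. Then for $j\ge1$,
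\[
\lim_{A\to\infty}\limsup_{K\to\infty}\Big|\P_x\big(Z^K(t_K+A)\in O_j\big)-s(x)\Psi_j(\theta_K(x))\Big|=0 .
\]
The continuous function $\Psi_j$ is non-constant unless $I_j$ has zero or full measure.
\end{corollary}

Thus, as soon as two outcomes occur for sets of phases of positive measure, their probabilities have no limit as $K\to\infty$. They oscillate in $\ln K$ with period $fT$. This is an analogue, for invasions, of the cycling found by Day \cite{Day} and by Berglund and Gentz \cite{BG} in the exit of a diffusion through an unstable periodic orbit.

We turn to the critical case $f=0$. Two constants govern it:
\begin{equation}\label{defgamma}
\sigma^2:=\big\langle w(b+d)\big\rangle>0,\qquad \gamma:=\Big\langle\frac{w\,\partial_y\rho+\nabla w\cdot\partial_yF}{w^2}\Big\rangle .
\end{equation}
The first term of $\gamma$ is the direct effect of the mutants on their own growth. The second is the effect that passes through the residents. To cover the critical window, we let the mutant have rates $b^K,d^K$ which converge to $b,d$ in $\mathcal C^1$ on compact sets. Its fitness $f_K:=\langle b^K-d^K\rangle$ then tends to $0$. The quantities $w,\sigma^2,\gamma$ refer to the limiting rates.

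\begin{theorem}\label{th:crit}
Assume {\rm(C)} and $f=0$.

$(i)$ If $\gamma>0$ and $\liminf_K\sqrt Kf_K>-\infty$, then
\begin{equation}\label{kimura}
q_\eps^K(x)\sim w(x)\Big/\int_0^\infty\exp\Big(-\frac{2f_Ku+\gamma u^2/K}{\sigma^2}\Big)\dd u .
\end{equation}
In particular, for rates that do not depend on $K$,
\[
q^K_\eps(x)\sim2w(x)\sqrt{\frac{\gamma}{\pi\sigma^2K}} .
\]

$(ii)$ If $\gamma<0$, then $e^{-C\eps^2K}\le q_\eps^K(x)\le e^{-c\eps^2K}$ for large $K$.

$(iii)$ If $\gamma=0$ and $\limsup_K\sqrt Kf_K\le0$, then $q^K_\eps(x)=o(K^{-1/2})$.
\end{theorem}

Formula \eqref{kimura} has the shape of Kimura's fixation probability \cite{Kim}. When $\sqrt Kf_K\to\infty$ it reduces to $2f_Kw(x)/\sigma^2$. When the mutant's rates do not depend on the residents, $w\equiv1$ and we recover the order $K^{-1/2}$ of \cite{BBEG}.

Some questions remain open. In $(ii)$ we determine only the order of the exponent. In $(iii)$ there is no universal order, as Section~\ref{ex1} shows. We do not treat attractors other than hyperbolic cycles when $f_-\le0\le f_+$.

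\section{Examples}\label{sec:ex}

\subsection{Example 1: A mutant that ignores the residents}\label{ex1}

Suppose that the process does not explode and that $b,d$ depend on $y$ only. Then $N_D^K$ is a birth-and-death chain, and
\[
\frac1{q^K_\eps}=\sum_{k=0}^{\lfloor\eps K\rfloor-1}\prod_{j=1}^k\frac{d(j/K)}{b(j/K)} .
\]
For $b=2$, $d=1+y$ and $\eps<1$, the sum is $2+K^{-1}\sum_k2^{-k}k(k+1)/2+O(K^{-2})=2+4/K+O(K^{-2})$. Hence $q_\eps^K=\frac12-\frac1K+O(K^{-2})$, and the rate in Theorem~\ref{th:proba}$(iii)$ is optimal.

For $b=1+y^l$ and $d=1$, with an integer $l\ge2$, we have $f=\gamma=0$. The logarithm of the $k$-th term is of order $-k^{l+1}/K^l$, so $q^K_\eps$ is of order $K^{-l/(l+1)}$.

\subsection{Example 2: Lotka--Volterra communities}

Let $(b_i-d_i)(z)=a_i-\sum_jc_{ij}z_j$. Assume (C), and that the resident block $\mathbf C_\perp$ of $\mathbf C=(c_{ij})$ is invertible. Let $(\mu_i)_{i<D}$ solve $\sum_{i<D}\mu_ic_{ij}=c_{Dj}$ for all $j<D$. Substitution in \eqref{defw} and \eqref{defgamma} gives
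\[
w(x)\propto\prod_{i<D}x_i^{-\mu_i},\qquad f=a_D-\sum_{i<D}\mu_ia_i,\qquad \gamma=-\Big(c_{DD}-\sum_{i<D}\mu_ic_{iD}\Big)\Big\langle\frac1w\Big\rangle=-\frac{\det\mathbf C}{\det\mathbf C_\perp}\Big\langle\frac1w\Big\rangle .
\]
A mutant with $f=0$ therefore invades with probability of order $K^{-1/2}$ if the two determinants have opposite signs. It invades with exponentially small probability if they have the same sign.

\subsection{Example 3: The phase at establishment in three ecological models}

The first Fourier coefficient of the law of $\theta^*$ has modulus $|\Gamma(1-i\nu)|=(\pi\nu/\sinh\pi\nu)^{1/2}$, where $\nu=2\pi/(fT)$. The numerical values in \cite[Section 4]{BMST} give $fT\simeq1.92$, $33.3$ and $0.204$ for the predator--prey, competitive and mutualistic models studied there. The corresponding moduli are about $0.027$, $0.97$ and $10^{-20}$. So $\theta^*$ is nearly uniform in the first and third models, and concentrated in the second. The simulations of \cite{BMST} indicate that in the competitive model the phase selects between chaotic coexistence and the loss of species. Corollary~\ref{cor:phase}$(ii)$ then suggests that the probability of chaos oscillates with $\ln K$. We have not verified its hypotheses for this model.

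\section{Proofs}\label{sec:proofs}

We first collect facts on the resident flow. Theorem~\ref{th:proba} then follows from Dynkin's formula. Theorem~\ref{th:path} combines a coupling with a deterministic stability estimate. For Theorem~\ref{th:crit} we return to Dynkin's formula, with test functions corrected as in stochastic averaging \cite{PSV}. We write $N,X,Y,Z$ for $N_D^K,X^K,Y^K,Z^K$, and $K$ is always large.

\subsection{The resident flow}

By the converse Lyapunov theorem \cite{Wil}, under (A) there is a smooth function $\Lambda:\cB\to\R_+$ with compact sublevel sets, which vanishes exactly on $\cA$ and satisfies $r\cdot\nabla\Lambda<0$ elsewhere. We scale it so that $\Lambda\le1$ on $\cK$. The sets $\cN:=\{\Lambda\le3\}$ and $\cN':=\{\Lambda\le4\}$ are compact and forward invariant.

\begin{lemma}\label{lem:cycle}
Assume {\rm(C)}. The following hold, with bounds uniform for $t\ge0$ and $x$ in compact subsets of $\cB$.
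\begin{itemize}
\item[(a)] There are $\Theta:\cB\to\R/T\Z$ and $\lambda>0$ with $\|\varphi_tx-\nb(\Theta(x)+t)\|\le Ce^{-\lambda t}$.
\item[(b)] $\|\nabla\varphi_t(x)\|\le C$.
\item[(c)] For $g\in\mathcal C^1(\cB)$ there is a unique $\psi\in\mathcal C^1(\cB)$ with $r\cdot\nabla\psi=\langle g\rangle-g$ and $\psi(\nb(0))=0$. The map $g\mapsto\psi$ is continuous for $\mathcal C^1$ convergence on compact sets.
\end{itemize}
\end{lemma}

\begin{proof}
The argument is classical. Let $\Sigma$ be a small ball centred at $\nb(0)$ in a hyperplane transverse to the cycle. For a suitable norm, the Poincar\'e map $\Pi$ is a $\mathcal C^1$ contraction of $\Sigma$. The return time $\mathfrak t$ is $\mathcal C^1$, with $\mathfrak t(\nb(0))=T$. Near any point of $\cB$ there is a $\mathcal C^1$ function $t_0(x)\geq0$ with $\varphi_{t_0(x)}x\in\Sigma$. The later visits to $\Sigma$ occur at the points $x_k=\Pi^k(\varphi_{t_0(x)}x)$ and at the times $t_k=t_0+\sum_{j<k}\mathfrak t(x_j)$.

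As functions of $x$, the $x_k$ converge to $\nb(0)$ geometrically fast in $\mathcal C^1$. Hence $t_k-kT$ converges geometrically fast in $\mathcal C^1$, and we call its limit $-\Theta(x)$. Both (a) and (b) follow from the identity $\varphi_tx=\varphi_{t-t_k}x_k$, used for $t_k\le t\le t_{k+1}$.

For (c) we may assume $\langle g\rangle=0$. The function $\tilde g(x)=\int_0^{\mathfrak t(x)}g(\varphi_ux)\dd u$ is $\mathcal C^1$ on $\Sigma$ and vanishes at $\nb(0)$. Therefore
\[
\psi(x):=\lim_k\int_0^{t_k}g(\varphi_ux)\dd u=\int_0^{t_0}g(\varphi_ux)\dd u+\sum_{j\ge0}\tilde g(x_j)
\]
converges in $\mathcal C^1$, with a bound in terms of the $\mathcal C^1$ norm of $g$ on a compact set. It does not depend on the choice of $t_0$, and $r\cdot\nabla\psi=-g$. It is unique because a continuous first integral on $\cB$ is constant.
\end{proof}

Taking $g=\rho$ and $w=e^\psi$ solves \eqref{defw}, and gives
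\begin{equation}\label{Rw}
R_x(t)=ft+\ln w(x)-\ln w(\varphi_tx)=ft+O(1).
\end{equation}
Since the rates are only $\mathcal C^1$, we must smooth such functions before applying the generator. The next lemma is a commutator estimate of Friedrichs type.

\begin{lemma}\label{lem:smooth}
Suppose that $g$ and $r\cdot\nabla g$ belong to $\mathcal C^1(\cB)$. There are smooth functions $g_K$ such that, uniformly on $\cN'$,
\[
g_K-g=o(K^{-1/2}),\quad\nabla g_K-\nabla g=o(1),\quad\nabla^2g_K=o(K^{1/2}),\quad r\cdot\nabla g_K-r\cdot\nabla g=o(K^{-1/2}).
\]
This remains true if $g$ depends on $K$, provided that $g$ and $r\cdot\nabla g$ converge in $\mathcal C^1$ on compact sets.
\end{lemma}

\begin{proof}
Let $\varrho$ be an even, smooth, compactly supported probability density. Put $\delta=K^{-1/2}$ and $g_K(x)=\int g(x-\delta v)\varrho(v)\dd v$. The first three estimates follow from the uniform continuity of $\nabla g$ and from $\int v\varrho(v)\dd v=0$. For the same reasons $(r\cdot\nabla g)_K-r\cdot\nabla g=o(\delta)$, and
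\[
r\cdot\nabla g_K-(r\cdot\nabla g)_K=\int\big(r(x)-r(x-\delta v)\big)\cdot\nabla g(x-\delta v)\varrho(v)\dd v=\delta\int(\nabla r(x)v)\cdot\nabla g(x)\varrho(v)\dd v+o(\delta)=o(\delta).
\]
Only bounds and moduli of continuity of first derivatives were used, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{th:proba}}

Let $L$ be the generator of $(X,N)$, and write $y=n/K$. For $x\in\cN$, $n\le K$ and $g$ of class $\mathcal C^2$ in $x$, Taylor's formula gives
\begin{align}
Lg(x,n)={}&F(x,y)\cdot\nabla g(x,n)+O\big(K^{-1}\sup\nolimits_{\cN'}\|\nabla^2g(\cdot,n)\|\big)\notag\\
&+nb(x,y)\big(g(x,n+1)-g(x,n)\big)+nd(x,y)\big(g(x,n-1)-g(x,n)\big).\label{gen}
\end{align}
Let $\cD$ be the finite set of states with $x\in\cN$ and $1\le n<\lfloor\eps K\rfloor$. Let $\tau$ be the exit time from $\cD$, and $\cE:=\{\tau<\infty,\ X(\tau)\notin\cN\}$. If $\tau<\infty$ almost surely, then
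\begin{equation}\label{qtau}
0\le q^K_\eps(x)-\P_x\big(N(\tau)=\lfloor\eps K\rfloor\big)\le\P_x(\cE).
\end{equation}

\begin{lemma}\label{lem:exit}
There is $c_0>0$ such that, for $\eps$ small and any starting point $(x,n)\in\cD$ with $x\in\cK$, we have $\P(\cE)\le e^{-c_0K}(1+\E\tau)$.
\end{lemma}

\begin{proof}
For $\eps$ small, $F\cdot\nabla\Lambda\le-c$ on $\{2\le\Lambda\le3\}\times[0,\eps]$. On $\cD$ we have
\[
Le^{\vartheta K\Lambda}=Ke^{\vartheta K\Lambda}\big(\vartheta F\cdot\nabla\Lambda+O(\vartheta^2+\vartheta/K)\big).
\]
For a small fixed $\vartheta>0$, this is negative where $\Lambda\ge2$ and at most $CKe^{2\vartheta K}$ elsewhere. Dynkin's formula gives $e^{3\vartheta K}\P(\cE)\le e^{\vartheta K}+CKe^{2\vartheta K}\E\tau$.
\end{proof}

\step{Step 1: A Lyapunov function.} Put $\varsigma=1$ if $f_->0$, and $\varsigma=-1$ if $f_+<0$. Consider the empirical measures of orbit segments which start in $\cN'$ and whose lengths tend to infinity. Their weak limits are invariant and carried by $\cA$. Hence there is $t_0>0$ with $\varsigma R_x(t_0)\ge c$ on $\cN'$. Iterating, $\varsigma R_x(t)\ge ct-C$ on $\cN'$.

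The $\mathcal C^1$ function $\psi_0(x)=t_0^{-1}\int_0^{t_0}R_x(u)\dd u$ satisfies $r\cdot\nabla\psi_0+\rho=R_x(t_0)/t_0$. Approximating $e^{\psi_0}$ in $\mathcal C^1$, we find a smooth $v>0$ with $\varsigma(r\cdot\nabla v+\rho v)\ge c$ on $\cN$.

On $\cD$, the jumps of $v(x)n$ are bounded, and the sum of their squares weighted by their rates is $O(n)$. By \eqref{gen}, $L(vn)=n(r\cdot\nabla v+\rho v+O(\eps))$. Set $G(x,n)=\exp(-\varsigma\vartheta v(x)n)$, and use $e^u\le1+u+u^2$ for $|u|\le1$. For $\eps$ and $\vartheta>0$ small we get $LG\le-c\vartheta nG$ on $\cD$. We fix such a $\vartheta$. Then $G(X,N)$ stopped at $\tau$ is a supermartingale, and
\begin{equation}\label{occ}
\E_x\int_0^\tau N\,G(X,N)\dd t\le C .
\end{equation}

\step{Step 2: Proof of $(i)$.} Here $G\ge1$, so $\E_x\tau\le C$ and $\P_x(\cE)\le Ce^{-c_0K}$. Optional stopping gives $\P_x(N(\tau)=\lfloor\eps K\rfloor)\le Ce^{-c\eps K}$. The process $e^{c\vartheta t}G(X,N)$ stopped at $\tau$ is also a supermartingale, so $\P_x(\tau>t)\le Ce^{-c\vartheta t}$. We conclude by \eqref{qtau} and the inclusion $\{T_0^K>t\}\subset\{\tau>t\}\cup\{N(\tau)\neq0\}$.

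\step{Step 3: Almost harmonic functions.} Assume now $f_->0$. Since $G\ge e^{-C\eps K}$ on $\cD$, \eqref{occ} gives $\E_x\tau\le Ce^{C\eps K}$. Thus $\P_x(\cE)\le Ce^{-c_0K/2}$ if $\eps_0$ is small.

The function $J:=1/s=1+\int_0^\infty d(\varphi_tx)e^{-R_x(t)}\dd t$ is continuous on $\cN'$. So $p:=1-s$ satisfies $0\le p<\bar p$ on $\cN'$ for some $\bar p\in(\frac12,1)$. We may suppose that $\vartheta$ was chosen so small that $n\bar p^{\,n}\le CG(x,n)$. For a $\mathcal C^2$ function $\tilde p$ with $|\tilde p|\le\bar p$ on $\cN'$, put
\[
\mathcal R\tilde p:=r\cdot\nabla\tilde p+(1-\tilde p)(d-b\tilde p),\qquad e_K(\tilde p):=\sup_{\cN}|\mathcal R\tilde p|+\frac1K\sup_{\cN'}\big(1+\|\nabla\tilde p\|^2+\|\nabla^2\tilde p\|\big).
\]
In \eqref{gen}, replacing $y$ by $0$ changes $F,b,d$ by $O(n/K)$, and the remaining main term of $L(\tilde p^{\,n})$ is $n\tilde p^{\,n-1}\mathcal R\tilde p$. Hence on $\cD$,
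\[
|L(\tilde p^{\,n})|\le Ce_K(\tilde p)\,n^2\bar p^{\,n}\le Ce_K(\tilde p)\,nG .
\]
By \eqref{occ}, $|\E_x[\tilde p(X(\tau))^{N(\tau)}]-\tilde p(x)|\le Ce_K(\tilde p)$. The variable in this expectation equals $1$ if $N(\tau)=0$. Its modulus is at most $\bar p^{\lfloor\eps K\rfloor}$ if $N(\tau)=\lfloor\eps K\rfloor$, and at most $1$ on $\cE$. With \eqref{qtau}, we obtain
\begin{equation}\label{master}
\big|q^K_\eps(x)-(1-\tilde p(x))\big|\le Ce_K(\tilde p)+Ce^{-c\eps K}.
\end{equation}

\step{Step 4: Proof of $(ii)$ and $(iii)$.} The function $J_t(x)=\int_0^tb(\varphi_ux)e^{-R_x(u)}\dd u$ is $\mathcal C^1$ and converges to $J$ uniformly on $\cN'$. Differentiation along the flow gives
\[
J_t^2\,\mathcal R(1-1/J_t)=r\cdot\nabla J_t-\rho J_t+b=b(\varphi_tx)e^{-R_x(t)},
\]
which tends to $0$ uniformly as $t\to\infty$. Approximating $1-1/J_t$ in $\mathcal C^1$, we find smooth functions $\tilde p$ with $\tilde p-p$ and $\mathcal R\tilde p$ uniformly as small as we wish. Letting $K\to\infty$ in \eqref{master} proves $(ii)$.

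Under (C), Lemma~\ref{lem:cycle}(b) and \eqref{Rw} show that the gradient of $b(\varphi_tx)e^{-R_x(t)}$ is $O((1+t)e^{-ft})$, locally uniformly on $\cB$. So $p$ is $\mathcal C^1$ and $\mathcal Rp=0$, which shows that $r\cdot\nabla p$ is $\mathcal C^1$ too. The functions $p_K$ of Lemma~\ref{lem:smooth} satisfy $p_K-p=o(K^{-1/2})$ and $e_K(p_K)=o(K^{-1/2})$. This gives the first claim of $(iii)$.

If the rates are $\mathcal C^2$, then
\[
\nabla^2\varphi_t(x)=\int_0^t\nabla\varphi_{t-u}(\varphi_ux)\,\nabla^2r(\varphi_ux)[\nabla\varphi_u(x),\nabla\varphi_u(x)]\dd u=O(t).
\]
We can then differentiate twice under the integral in \eqref{defs}. So $p$ is $\mathcal C^2$, and \eqref{master} applies with $\tilde p=p$ and $e_K(p)=O(1/K)$. \qed

\subsection{Stability of the flow near the cycle}

In this subsection and the next two, (C) holds and $f>0$. For points $z_j=(x_j,y_j)$ with $y_1,y_2$ both positive or both zero, let
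\[
\dist(z_1,z_2):=\|x_1-x_2\|+|\ln(y_1/y_2)|,\qquad\text{with }\ln(0/0):=0 .
\]

\begin{lemma}\label{lem:stab}
For $0<\nu\le f/2$ there are $\delta,C_\nu>0$ with the following property. Let $x\in\cN$, and let $z_1,z_2$ be c\`adl\`ag paths in $\R_+^D$, on an interval $[0,\bar t\,]$, with $\|z_j(t)-(\varphi_tx,0)\|\le\delta$. Suppose that $y_1,y_2$ are both positive or both identically zero, and that for $t\le\bar t$,
\[
\Big\|(x_1-x_2)(t)-\int_0^t\big(F(z_1)-F(z_2)\big)\dd u\Big\|+\Big|\ln\frac{y_1}{y_2}(t)-\int_0^t\big(\rho(z_1)-\rho(z_2)\big)\dd u\Big|\le E_0+E_1e^{ft},
\]
where the second term is omitted if $y_1=y_2=0$. Then $\dist(z_1(t),z_2(t))\le C_\nu(E_0e^{\nu t}+E_1e^{ft})$ for $t\le\bar t$.
\end{lemma}

\begin{proof}
Let $\xi=x_1-x_2$, $\ell=\ln(y_1/y_2)$ and $E(t)=E_0+E_1e^{ft}$. Since $|y_1-y_2|\le\delta|\ell|$,
\[
\|F(z_1)-F(z_2)-\nabla r(\varphi_tx)\xi\|\le\omega(\delta)\|\xi\|+C\delta|\ell|,\qquad|\rho(z_1)-\rho(z_2)|\le C(\|\xi\|+\delta|\ell|),
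\]
where $\omega(\delta)\to0$ as $\delta\to0$. The linear equation $\dot\xi=\nabla r(\varphi_tx)\xi$ has propagator $\nabla\varphi_{t-u}(\varphi_ux)$, which is bounded by Lemma~\ref{lem:cycle}(b). Variation of constants for $\xi$, and the hypothesis for $\ell$, give
\[
\|\xi(t)\|\le E(t)+C\int_0^t\big(E+\omega(\delta)\|\xi\|+\delta|\ell|\big)\dd u,\qquad|\ell(t)|\le E(t)+C\int_0^t\big(\|\xi\|+\delta|\ell|\big)\dd u .
\]
Thus $\Xi=\|\xi\|+\sqrt\delta\,|\ell|$ satisfies $\Xi(t)\le2E(t)+C\int_0^tE+C(\omega(\delta)+\sqrt\delta)\int_0^t\Xi$. Choose $\delta$ so that the last coefficient is at most $\nu$. Gr\"onwall's lemma gives $\Xi(t)\le2E(t)+C_\nu\int_0^te^{\nu(t-u)}E(u)\dd u$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:lin}
There is $\delta_0>0$ such that, if $x\in\cN$ and $0<he^{ft}\le\delta_0$, then $\Phi_t(x,h)$ is defined and
\[
\dist\big(\Phi_t(x,h),(\varphi_tx,he^{R_x(t)})\big)\le Che^{ft}.
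\]
In this range, the last coordinate $y$ of $\Phi_t(x,h)$ satisfies $\partial\ln y/\partial\ln h\ge1/2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:stab} with $\nu=f/2$ to $z_1=\Phi_\cdot(x,h)$ and $z_2=(\varphi_\cdot x,he^{R_x})$, until $z_1$ leaves the tube of radius $\delta$. By \eqref{Rw} we can take $E_0=0$ and $E_1=Ch$. The resulting bound shows that $z_1$ stays in the tube if $\delta_0$ is small.

Next let $h/2<h'<h$ and $(x',y')=\Phi_\cdot(x,h')$. Apply Lemma~\ref{lem:stab} to $z_1$ and $z_2=(x',y'h/h')$, with $E_0=0$ and $E_1=Ch\ln(h/h')$. We obtain $|\ln(y/y')-\ln(h/h')|\le C\delta_0\ln(h/h')$, and it remains to decrease $\delta_0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:path}}

As in \cite{BEM}, we drive $N$ and its branching approximation by the same Poisson measures. Let $Q^+,Q^-$ be independent Poisson measures on $\R_+^2$ with Lebesgue intensity, independent of those driving the residents. An atom $(t,u)$ of $Q^+$ is a birth for $N$ if $u\le N(t-)b(Z(t-))$, and a birth for the process $P$ if $u\le P(t-)b(\varphi_tx)$. Deaths are defined in the same way from $Q^-$ and $d$, and $P(0)=1$.

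Write $R=R_x$. The bracket of the martingale $M=Pe^{-R}$ grows at expected rate $O(e^{-ft})$. So $M$ converges in $L^2$ to a limit $W$, and $\E(W-M(t))^2\le Ce^{-ft}$. By \cite{Ken}, $\P(P(t)>0)=(e^{-R(t)}+J_t(x))^{-1}$, and $P(t)$ is geometric given that it is positive. Since $\E M(t)=1$, letting $t\to\infty$ gives \eqref{lawW}.

Fix $\eta\in(0,1/4)$. We prove the theorem with the error $K^{-1/2+C\eta}$, where $C$ does not depend on $\eta$; this suffices. Put $t_1=t_K/2$ and $t_2=(1-\eta)t_K$. We write $a\lesssim a'$ if, for every $\nu>0$, we have $a\le K^\nu a'$ for large $K$, uniformly in $x$ and $t\le t_2$.

\step{Step 1: A priori bounds.} Let
\[
\Delta(t)=\|Z(t)-(\varphi_tx,0)\|,\qquad\zeta=t_2\wedge\inf\{t:\Delta(t)\ge K^{-\eta/2}\},\qquad\Delta^*(t)=\sup_{u\le t\wedge\zeta}\Delta(u),
\]
and $R^K(t)=\int_0^t\rho(Z)\dd u$. For $t\le\zeta$ we have $|R^K(t)-R(t)|\le Ct\Delta^*(t)\le1$. We use two martingales stopped at $\zeta$, the first of which also appears in \cite{BMST}:
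\[
M^K=Ne^{-R^K},\qquad m(t)=Z(t)-Z(0)-\int_0^t\big(F(Z),Y\rho(Z)\big)\dd u .
\]
Their brackets grow at rates at most $Ce^{-ft}M^K$ and $C/K$. Let $M^*$ and $m^*$ be the suprema of $M^K$ and $\|m\|$ on $[0,\zeta]$. Doob's inequality gives $\E(M^*)^2\le C$ and $\E(m^*)^2\le C\ln K/K$.

We have $Y(t)\le CM^*e^{ft}/K$ for $t\le\zeta$. Apply Lemma~\ref{lem:stab} to $(X,0)$ and $(\varphi_\cdot x,0)$, with $E_0=m^*$, $E_1=CM^*/K$ and $\nu$ arbitrarily small. We obtain
\begin{equation}\label{Delta}
\|\Delta^*(t)\|_{L^2}\lesssim K^{-1/2}+e^{ft}/K .
\end{equation}
In particular $\P(\zeta<t_2)\lesssim K^{\eta/2}(K^{-1/2}+K^{-\eta})$, so this probability tends to $0$.

\step{Step 2: Comparison of $M^K$ and $M$.} Let $V(t)=(M^K-M)(t\wedge\zeta)$, which is a square integrable martingale. For $t\le\zeta$,
\begin{equation}\label{VNP}
\big|\,|V(t)|-e^{-R(t)}|N-P|(t)\big|\le CtM^*\Delta^*(t).
\end{equation}
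The integer $N-P$ jumps by $\pm1$. When $N\ne P$, the drift of $|N-P|$ is $\operatorname{sgn}(N-P)(N\rho(Z)-P\rho(\varphi_tx))$. When $N=P$, it is at most $CN\Delta$. In both cases it is at most $\rho(\varphi_tx)|N-P|+CN\Delta$. Therefore
\[
\E\big[(e^{-R}|N-P|)(t_1\wedge\zeta)\big]\le C\int_0^{t_1}\E[M^*\Delta^*(t)]\dd t\lesssim K^{-1/2},
\]
by \eqref{Delta} and the Cauchy--Schwarz inequality. By \eqref{VNP}, $\E|V(t_1)|\lesssim K^{-1/2}$.

After $t_1$ we use the bracket of $V$. Jumps of only one of $N,P$ occur at rate at most $C(|N-P|+N\Delta)$ and change $V$ by $O(e^{-R})$. Common jumps occur at rate at most $CN$ and change $V$ by $O(e^{-R}|R^K-R|)$. With \eqref{VNP}, the bracket therefore grows at rate at most
\[
Ce^{-ft}\big(|V(t)|+(1+t)M^*\Delta^*(t)\big).
\]
Let $\bar V=\E|V(t_2)|$, which bounds $\E|V(t)|$ for $t\le t_2$. Then
\[
\E\big(V(t_2)-V(t_1)\big)^2\lesssim\int_{t_1}^{t_2}e^{-ft}\big(\bar V+K^{-1/2}+e^{ft}/K\big)\dd t\lesssim K^{-1/2}\bar V+K^{-1}.
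\]
Hence $\bar V\lesssim K^{-1/2}+K^{-1/4}\bar V^{1/2}$, and so $\bar V\lesssim K^{-1/2}$. Moreover $\|W-M(t_2)\|_{L^2}\le CK^{-1/2+\eta/2}$. We conclude that, with probability tending to $1$,
\begin{equation}\label{good}
\zeta=t_2,\qquad W\le\ln K,\qquad m^*\le K^{-1/2+\eta},\qquad|M^K(t_2)-W|\le K^{-1/2+\eta}.
\end{equation}

\step{Step 3: The interval $[0,t_2]$.} We argue pathwise on the event \eqref{good}. Let $\hat y=We^{R^K}/K$. Since $\mathrm dM^K=Ke^{-R^K}\mathrm dm_D$,
\[
Y(t)-\hat y(t)=-\int_t^{t_2}e^{R^K(t)-R^K(u)}\dd m_D(u)+\frac{e^{R^K(t)}}K\big(M^K(t_2)-W\big).
\]
We have $e^{R^K(t)-R^K(u)}\le Ce^{-f(u-t)}$, so an integration by parts bounds the integral by $Cm^*$. Thus $|Y-\hat y|\le CK^{-1/2+\eta}$ on $[0,t_2]$.

Consider $z_1=(X,\hat y)$ and $z_2=\Phi_\cdot(x,W/K)$. As $We^{ft_2}/K\le K^{-\eta}\ln K$, both paths are within $o(1)$ of $(\varphi_\cdot x,0)$; for $z_2$ this is Lemma~\ref{lem:lin}. They satisfy the hypothesis of Lemma~\ref{lem:stab} with $E_0=CK^{-1/2+\eta}\ln K$ and $E_1=0$, because the defects come only from $m$ and from replacing $Y$ by $\hat y$ in $F$ and $\rho$. Taking $\nu=\eta f$ gives $\|Z-z_2\|\le K^{-1/2+3\eta}$ on $[0,t_2]$.

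\step{Step 4: The interval $[t_2,t_K+A]$.} Let $C_A$ be a Lipschitz constant of the vector field \eqref{ode} on $[0,A+1]^D$. By Doob's inequality, with probability tending to $1$ we have $\|m\|\le K^{-1/2+\eta}$ until time $t_K+A$ or the exit of $Z$ from this cube. As long as both paths are in the cube, Gr\"onwall's lemma gives
\[
\|Z-z_2\|\le3K^{-1/2+3\eta}e^{C_A(\eta t_K+A)}\le K^{-1/2+(4+C_A/f)\eta}.
\]
For small $\eta$ this is $o(1)$. So $Z$ cannot leave $[0,A+1]^D$ while $z_2$ stays in $[0,A]^D$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:time}]
Fix $t$. For $0<h\le\delta_0e^{-ft}$, let $\mathfrak m(h)$ be the maximum on $[0,t]$ of the last coordinate of $\Phi_\cdot(x,h)$. By Lemma~\ref{lem:lin},
\[
\ln\mathfrak m(h)=\ln h+\max_{u\le t}R_x(u)+O(he^{ft}),
\]
and this is an increasing function of $\ln h$ with slope at least $1/2$. If $\eps_0$ is small, the same lemma shows that every solution with $h\ge\delta_0e^{-ft}$ has $y\geq2\eps_0$ at some time in $[0,t]$. Hence $h_\eps=h_\eps(x,t)$ is the unique solution of $\mathfrak m(h)=\eps$. Since $\mathfrak m(h)\ge che^{ft}$, we have $h_\eps e^{ft}\le C\eps$. The expansion of $h_\eps$ follows.

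Until they reach the level $2\eps$, these solutions stay in a fixed cube. Take $A$ large and apply Theorem~\ref{th:path} with $\eta=1/8$. Suppose that its conclusion holds, that $W\le\ln K$, and that $t\le t_K+A$. By the bound on the slope, the events $\{T^K_\eps\le t\}$ and $\{W\ge Kh_\eps\}$ then agree unless $|\ln(W/(Kh_\eps))|\le K^{-1/4}$. The latter event has probability $O(K^{-1/4})$, by \eqref{lawW}. This proves the convergence uniformly for $t\le t_K+A$.

Both terms in the statement are nondecreasing in $t$. They are at most $s(x)+o(1)$, by Theorem~\ref{th:proba}. At $t=t_K+A$ they equal $s(x)-O(e^{-fA})+o(1)$. Letting $A\to\infty$ gives the uniformity in $t\ge0$. Tightness follows from the formula and \eqref{Rw}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phase}]
We first construct $U_\theta$. Let $V_\theta(t)=(\nb(\theta+t),e^{ft}/w(\nb(\theta+t)))$, and take $a>a_0$ with $a_0$ large. If two solutions $z,z'$ of \eqref{ode} with positive last coordinates stay within $\delta$ of $(\nb(\theta+t),0)$ on $[-a,-a_0]$, then Lemma~\ref{lem:stab} with $\nu=f/2$ gives
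\begin{equation}\label{shadow}
\dist(z(-a_0),z'(-a_0))\le Ce^{fa/2}\dist(z(-a),z'(-a)).
\end{equation}
Let $z_a$ be the solution with $z_a(-a)=V_\theta(-a)$. By Lemma~\ref{lem:lin} and \eqref{Rw}, $\dist(z_a(t),V_\theta(t))\le Ce^{ft}$ on $[-a,-a_0]$. So for $a'>a$, \eqref{shadow} gives $\dist(z_a(-a_0),z_{a'}(-a_0))\le Ce^{-fa/2}$. Hence $z_a$ converges, uniformly in $\theta$, to a solution $U_\theta$ which satisfies \eqref{defU} and is continuous in $\theta$. Uniqueness also follows from \eqref{shadow}.

For small $h>0$, put $t_h=-\ln(w(x)h)/f$, $\theta=\Theta(x)+t_h$ and $z(t)=\Phi_{t_h+t}(x,h)$. Lemma~\ref{lem:lin}, Lemma~\ref{lem:cycle}(a) and \eqref{Rw} give
\[
\dist(z(t),V_\theta(t))\le Ce^{ft}+Ce^{-\lambda(t_h+t)},\qquad-t_h\le t\le-a_0 .
\]
Apply \eqref{shadow} to $z$ and $U_\theta$, and let $h\to0$, then $a\to\infty$. We get $z(-a_0)-U_\theta(-a_0)\to0$, uniformly in $x$. Taking $a_0\geq A$, continuity of the flow gives $z-U_\theta\to0$ uniformly on $[-A,A]$. For $h=W/K$ we have $t_h=t^*$, and $t^*-t_K$ is tight given $W>0$. So $(i)$ follows from Theorem~\ref{th:path}.

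For $(ii)$, on $\{W=0\}$ Theorem~\ref{th:path} puts $Z(t_K+A)$ in $O_0$ with probability tending to $1$. On $\{W>0\}$, part $(i)$ shows that $Z(t_K+A)-U_{\theta^*}(A+\ln(w(x)W)/f)\to0$ in probability. Choose a compact neighbourhood of $\cA_j$ inside $O_j$. The set of $\theta\in I_j$ for which $U_\theta(t)$ lies in it for all $t\ge A/2$ increases to $I_j$ as $A\to\infty$. Since $\ln W$ is tight given $W>0$, and $\theta^*$ has a density bounded uniformly in $K$ and $x$, the stated limit follows.

Finally, the Fourier coefficients of $\Psi_j$ are those of the indicator function of $I_j$ multiplied by $\E e^{2\pi ik\mathcal G/(fT)}=\Gamma(1-2\pi ik/(fT))$, $k\in\Z$. The Gamma function has no zeros, so $\Psi_j$ is constant only if this indicator is constant almost everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{th:crit}}

Now $f=0$. The generator \eqref{gen} involves $b^K,d^K$, and Lemma~\ref{lem:exit} is unaffected. Put $\kappa_K=|f_K|+K^{-1/2}$ and
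\[
H_{\alpha,\beta}(v)=\int_0^v\exp\Big(-\frac{2\alpha u+\beta u^2/K}{\sigma^2}\Big)\dd u,\qquad H_\pm=H_{f_K\pm\eta\kappa_K,\ \gamma\pm\eta},\quad0<\eta<1 .
\]
We look for a weighted size of the mutant population whose drift is proportional to its variance at every phase, up to an error of prescribed sign.

\begin{lemma}\label{lem:corr}
For each $\eta\in(0,1)$ there are $\eps_\eta>0$ and functions $S_\pm(x,n)$, depending on $K$, such that for $\eps\le\eps_\eta$ and large $K$:
\begin{itemize}
\item[(a)] $\frac12w(x)n\le S_\pm(x,n)\le2w(x)n$ for $x\in\cN'$ and $0\le n\le\eps K$, and $S_\pm(x,1)\to w(x)$;
\item[(b)] $\mp LH_\pm(S_\pm)\ge c\eta K^{-1/2}H_\pm'(S_\pm)$ on $\cD$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix the sign, and write $H=H_\pm$, $\alpha=f_K\pm\eta\kappa_K$ and $\beta=\gamma\pm\eta$. Let $w^K$ solve \eqref{defw} for $\rho^K=b^K-d^K$ and $f_K$. By Lemma~\ref{lem:cycle}(c), $w^K\to w$ in $\mathcal C^1$ on compact sets, and $r\cdot\nabla w^K=(f_K-\rho^K)w^K$ converges in the same sense. Let $w_K$ be the smoothing of $w^K$ given by Lemma~\ref{lem:smooth}. Define
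\[
a=\frac{w(b+d)}{\sigma^2},\qquad g=\frac{w\,\partial_y\rho+\nabla w\cdot\partial_yF}{w^2},\qquad\text{so that }\langle a\rangle=1,\quad\langle g\rangle=\gamma .
\]

\emph{Correctors.} Since $f=0$, we have $(r\cdot\nabla+k\rho)(w^k\xi)=w^k\,r\cdot\nabla\xi$ for $k=1,2$ and $\xi\in\mathcal C^1$. By Lemma~\ref{lem:cycle}(c) and density, every continuous function with mean zero on the cycle is a uniform limit on $\cN$ of functions $r\cdot\nabla\xi$. Fix $\eta'>0$. Approximating $w^k\xi$ in $\mathcal C^1$, we obtain smooth functions $\chi_1,\chi_2$ such that on $\cN$,
\[
|r\cdot\nabla\chi_1+\rho\chi_1-w(a-1)|\le\eta',\qquad\big|r\cdot\nabla\chi_2+2\rho\chi_2-w^2\big(\beta(a-1)+\gamma-g\big)\big|\le\eta' .
\]
Set
\[
S(x,n)=w_K(x)\,n+\alpha\chi_1(x)\,n+\chi_2(x)\,n^2/K .
\]
In the rest of this proof, $o(1)$ is a quantity which tends to $0$ uniformly when $K\to\infty$ and then $\eps\to0$, with $\eta'$ fixed. The constants in $O(\eta')$ do not depend on $\eta'$. We have $S=nw(1+o(1))$, and (a) follows.

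\emph{Drift.} Put $\bar\kappa=\kappa_K+y$, so that $\bar\kappa=o(1)$ and $|\alpha|\le2\bar\kappa$. By \eqref{gen}, Lemma~\ref{lem:smooth}, and a first order expansion of $F$ and $\rho^K$ in $y$,
\begin{align*}
L(w_Kn)&=n\big[f_Kw+yw^2g+o(1)\bar\kappa\big],\\
L(\chi_1n)&=n\big[w(a-1)+O(\eta')+o(1)\big],\\
L(\chi_2n^2/K)&=ny\big[w^2(\beta(a-1)+\gamma-g)+O(\eta')+o(1)\big]+o(1)\,nK^{-1/2}.
\end{align*}
Adding these, we get
\begin{equation}\label{drift}
LS=nw\big[(f_K-\alpha)+(\gamma-\beta)yw+(\alpha+\beta yw)a+(O(\eta')+o(1))\bar\kappa\big].
\end{equation}

\emph{Variance.} A jump of the mutant changes $S$ by $\pm(w+o(1))$. A jump of a resident changes it by $O(y)$, and such jumps have total rate $O(K)$. The sum of the squared jumps, weighted by their rates, is therefore
\begin{equation}\label{var}
n\big(w^2(b+d)+o(1)\big)+O(ny)=nw\big(\sigma^2a+o(1)\big).
\end{equation}

\emph{Conclusion.} We have $H''(v)/H'(v)=-2(\alpha+\beta v/K)/\sigma^2$. At bounded distance from $S$, we also have $H'''=O(\bar\kappa^2)H'(S)$, because $1/K\le\bar\kappa^2$. Hence for bounded $u$,
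\[
H(S+u)-H(S)=H'(S)\Big[u-\frac{\alpha+\beta yw+o(1)\bar\kappa}{\sigma^2}\,u^2\Big].
\]
Sum this over the jumps, using \eqref{drift} and \eqref{var}. The terms $(\alpha+\beta yw)a$ cancel, and we are left with
\[
LH(S)=H'(S)\,nw\big[\mp\eta(\kappa_K+yw)+(O(\eta')+o(1))\bar\kappa\big].
\]
Choosing $\eta'$ small, and then $\eps_\eta$ small, proves (b).
\end{proof}

Let $w_-$ and $w_+$ be the minimum and maximum of $w$ on $\cN'$, and let $\eps\le\eps_\eta$. Since $\kappa_K\to0$, we have $e^{-C\eps^2K}\le H'_\pm\le e^{C\eps^2K}$ on $[0,2w_+\eps K]$. Lemma~\ref{lem:corr}(b) and Dynkin's formula then give $\E\tau\le e^{C\eps^2K}$, with a larger $C$. After decreasing $\eps_\eta$, Lemma~\ref{lem:exit} gives $\P(\cE)\le e^{-c_0K/2}$.

The stopped processes $H_+(S_+)$ and $H_-(S_-)$ are a bounded supermartingale and a bounded submartingale. They are non-negative and vanish when $N=0$. By optional stopping, for any starting point $(x,n)\in\cD$ with $x\in\cK$,
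\begin{equation}\label{sandwich}
\frac{H_-(S_-(x,n))}{H_-(2w_+\eps K)}-e^{-c_0K/2}\le\P_{(x,n)}\big(N(\tau)=\lfloor\eps K\rfloor\big)\le\frac{H_+(S_+(x,n))}{H_+(w_-\eps K/3)} .
\end{equation}
For $n=1$, both numerators equal $w(x)+o(1)$. By \eqref{qtau}, the middle term is then within $e^{-c_0K/2}$ of $q^K_\eps(x)$.

\step{Proof of $(ii)$.} Take $\eta=\min(1,|\gamma|)/2$, so that $\gamma\pm\eta<0$. For large $K$, both denominators in \eqref{sandwich} lie between $e^{c\eps^2K}$ and $e^{C\eps^2K}$. The claim follows, after adjusting $c$ and $C$, if $C\eps_0^2<c_0/4$.

\step{Proof of $(iii)$.} For any $\eta$ and large $K$, we have $f_K+\eta\kappa_K\le2\eta K^{-1/2}$. Let $\eps'=\min(\eps,\eps_\eta)$. Since $q^K_\eps\le q^K_{\eps'}$, \eqref{sandwich} at level $\eps'$ gives
\[
\limsup_K\ \sup_x\sqrt K\,q_\eps^K(x)\le w_+\Big/\int_0^\infty e^{-\eta(4u+u^2)/\sigma^2}\dd u .
\]
The right-hand side tends to $0$ with $\eta$.

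\step{Proof of $(i)$.} Let $\eta_0=\min(1,\gamma)/2$. Choose $\eps_0$ so that \eqref{sandwich} holds for $\eta=\eta_0$ and $\eps\le\eps_0$ when the construction is carried out with the compact set $\cN$ in place of $\cK$. Fix $\eps'<\eps$, and start from $n=\lfloor\eps'K\rfloor$ and $x\in\cN$. The lower bound in \eqref{sandwich} is at least $H_-(c\eps'K)/H_-(\infty)-o(1)$. This tends to $1$, because $\gamma-\eta_0>0$ and $\kappa_K\to0$. So a mutant which reaches $\lfloor\eps'K\rfloor$ with $X\in\cN$ goes on to reach $\lfloor\eps K\rfloor$ with probability tending to $1$.

Now let $\eta\le\eta_0$ be arbitrary, and let $\eps'=\min(\eps/2,\eps_\eta)$. We use \eqref{sandwich} at level $\eps'$, the strong Markov property, and $q^K_\eps\le q^K_{\eps'}$. This gives
\begin{equation}\label{last}
\frac{w(x)+o(1)}{H_-(\infty)}-e^{-c_0K/2}\le q^K_\eps(x)\le\frac{w(x)+o(1)}{H_+(w_-\eps'K/3)}+e^{-c_0K/2}.
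\end{equation}
By assumption, the limit points $\xi$ of $f_K/\kappa_K$ lie in an interval $[\xi_0,1]$ with $\xi_0>-1$. Along a subsequence with limit $\xi$, we have $K^{-1/2}/\kappa_K\to1-|\xi|$. Define
\[
\mathcal I(\xi,\eta)=\int_0^\infty\exp\Big(-\frac{2(\xi+\eta)u+(\gamma+\eta)(1-|\xi|)^2u^2}{\sigma^2}\Big)\dd u .
\]
This function is finite, positive and continuous on $[\xi_0,1]\times[-\eta_0,\eta_0]$. Indeed, the integrand is dominated by an exponential if $\xi\ge3/4$, and by a Gaussian otherwise. Substitute $u/\kappa_K$ for $u$ in the definition of $H_{\alpha,\beta}$. Since $\kappa_KK\to\infty$, dominated convergence gives, along the subsequence,
\[
\kappa_KH_-(\infty)\to\mathcal I(\xi,-\eta),\qquad\kappa_KH_{f_K,\gamma}(\infty)\to\mathcal I(\xi,0),\qquad\kappa_KH_+(w_-\eps'K/3)\to\mathcal I(\xi,\eta).
\]
The exponential terms in \eqref{last} are negligible compared with $\kappa_K$. Letting $\eta\to0$ proves \eqref{kimura}. For $f_K=0$, the integral in \eqref{kimura} equals $\frac12\sqrt{\pi\sigma^2K/\gamma}$. \qed

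\end{document}
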